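# Three order statistics determine the domain of attraction: a converse for exploratory plots of extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exploratory plots of the largest observations are known to converge when the underlying distribution lies in a maximal domain of attraction. In practice they are read in the opposite direction, on axes chosen from the data. We prove a converse suited to this use. Fix any three ranks $i<j<k$. For an i.i.d. sample from an arbitrary distribution, the ratio $(X_{(j)}-X_{(k)})/(X_{(i)}-X_{(k)})$ has a nonconstant weak limit if and only if the distribution lies in a maximal domain of attraction. The limit determines the extreme value index, and the constant limits are also classified. This is an extremal types theorem without normalizing constants, and a counterpart for extremes of the Chistyakov–Götze theorem on self-normalized sums. As applications, we characterize heavy tails by one segment of the mean excess plot, and show that stability of the ratio between sample sizes $n$ and $2n$ forces a generalized Pareto approximation.

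## 1. Introduction

An extreme value analysis assumes that the data come from a distribution in a maximal domain of attraction. Often it assumes further that the distribution is *heavy-tailed*, meaning that its tail is regularly varying with negative index. These hypotheses are commonly examined with the mean excess (ME) plot (Davison and Smith [5]) or the quantile–quantile (QQ) plot. Das and Resnick [3] and Ghosh and Resnick [8] found the limits in probability of these plots. Das and Ghosh [2] obtained weak limits under second order conditions and built confidence bounds from them.

Such theorems lead from the distribution to the plot. The analyst argues from the plot to the distribution, and takes the origin and the unit of the axes from the data. One therefore wants to know which distributions produce a plot whose *shape* has a weak limit. We answer this for every fixed set of upper order statistics.

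Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics of an i.i.d. sample from $F$. Fix $1\le i<j<k$ and put
$$
R_n=\frac{X_{(j)}-X_{(k)}}{X_{(i)}-X_{(k)}},\qquad 0/0:=0. \tag{1.1}
$$
We prove that **$R_n$ has a nonconstant weak limit if and only if $F$ is in a maximal domain of attraction.** Nothing is assumed about $F$ or about the form of the limit. Three points are the fewest possible, since any two distinct points have the same shape.

### 1.1. Plan of the paper

The rest of this section relates (1.1) to the plots and to earlier work. Section 2 reduces the problem to an equation for limits of quantile functions, which we call profiles. Section 3 gives the limit theorems and deduces them from a classification of profiles. That classification is the main step and is proved in Section 4. Section 5 applies the results to the plots, and Section 6 concludes.

### 1.2. ME plots and ratios of spacings

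The ME plot consists of the points $(X_{(l)},\hat M(X_{(l)}))$, $l\ge2$, where $\hat M(u)$ is the average excess of the observations above $u$. If there are no ties, the segment joining its two rightmost points has slope
$$
\sigma_n=\frac{X_{(1)}-X_{(2)}}{2(X_{(2)}-X_{(3)})}-1=\frac1{2R_n}-\frac32,\qquad (i,j,k)=(1,2,3). \tag{1.2}
$$

For these ranks $1/R_n$ is Galton's ratio. It underlies the test of Segers and Teugels [21] and the estimator of Oorschot, Segers and Zhou [18]. Ratios of this type with $i=1$ were studied by Dixon [7]. The ranks $(l,2l,4l)$ give the estimator $\log_2(1/R_n-1)$ of Pickands [19]. It is classical that all these statistics converge weakly when $F$ is in a domain of attraction. Our contribution is the necessity of that condition.

### 1.3. Earlier converse results

Mason [16] characterized heavy tails by consistency of the Hill estimator. Lo [14] characterized the domains of attraction by the convergence of nine statistics. Ghosh and Resnick [9] asked whether a linear ME plot forces a domain of attraction. They obtained positive answers under extra assumptions on moments or on the normalization. In these results the number of order statistics tends to infinity.

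For fixed ranks, the closest work is that of Smid and Stam [22], who characterized regular variation through the quotients $X_{(l+1)}/X_{(l)}$. Kevei and Mason [12] and Ipsen, Maller and Resnick [11] treat quotients of ordered Poisson points. Quotients depend on the origin, and they degenerate outside the Fréchet domain.

Our first step, conditioning on the lowest point and applying a Tauberian argument, comes from this literature. For a quotient, the conditional law is given by a power of $\bar F(ux)/\bar F(u)$, which leads directly to regular variation. For (1.1) it is a nonlinear integral functional of $F$, and most of the work lies in solving the resulting equation.

The analogous question for self-normalized sums was raised by Logan, Mallows, Rice and Shepp [15]. It was settled by Giné, Götze and Mason [10] for the normal limit and by Chistyakov and Götze [1] in general. We know of no earlier converse for (1.1), for any choice of ranks.

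## 2. Preliminaries

### 2.1. Notation and standard facts

Write $\bar F=1-F$ and $b(u)=F^{\leftarrow}(1-1/u)$. Let $x_F$ be the right endpoint of $F$, and let $RV_a$ be the class of regularly varying functions of index $a$. Let $D(\xi)$ be the maximal domain of attraction of $\exp\{-(1+\xi x)^{-1/\xi}\}$. Expressions at $\xi=0$ are read as limits.

We have $F\in D(\xi)$ if and only if, for some $a_n>0$,
$$
\frac{b(nx)-b(n)}{a_n}\to\frac{x^\xi-1}{\xi},\qquad x>0. \tag{2.1}
$$
For $\xi>0$ this is equivalent to $\bar F\in RV_{-1/\xi}$ (de Haan and Ferreira [6], Sections 1.1–1.2). If $x_F=\infty$, then $\bar F\in RV_0$ if and only if $b(ux)/b(u)\to\infty$ for all $x>1$ (Resnick [20], Proposition 0.8).

The letters $c,C$ denote positive finite constants that may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$. Put
$$m=j-i,\qquad p=k-j.$$

Let $V<W$ be the $j$th and $i$th largest of $k-1$ independent standard exponential variables. Their density is
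$$
\kappa(v,w)=c_0(1-e^{-v})^{p-1}(e^{-v}-e^{-w})^{m-1}e^{-v-iw},\qquad 0<v<w. \tag{2.2}
$$
Thus $V$ and $U=W-V$ are independent, with densities proportional to $(1-e^{-v})^{p-1}e^{-jv}$ and $(1-e^{-u})^{m-1}e^{-iu}$. The density of $W$ is at most $Cw$, and $P(W\le\delta)\le C\delta^{p+1}$. The law of $(t+V,t+W)$ is
$$
e^{(k-1)t}(e^{-t}-e^{-v})^{p-1}1_{\{v>t\}}\,\Lambda(dv,dw), \tag{2.3}
$$
where $\Lambda(dv,dw)=c_0(e^{-v}-e^{-w})^{m-1}e^{-v-iw}1_{\{v<w\}}\,dv\,dw$.

### 2.2. Profiles

A *profile* is a nondecreasing function $q:\mathbb R\to\mathbb R$. Define
$$
\rho_t(q)=\frac{q(t+V)-q(t)}{q(t+W)-q(t)},\qquad \Delta(t)=q(t+1)-q(t),
$$
again with $0/0=0$. When $\Delta(t)>0$, put $\theta_tq=(q(t+\cdot)-q(t))/\Delta(t)$.

For a law $\nu$ on $[0,1]$, let $\Omega_\nu$ be the set of continuous, strictly increasing profiles such that
$$
q(0)=0,\qquad q(1)=1,\qquad \rho_t(q)\text{ has law }\nu\text{ for every }t\in\mathbb R .
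$$
We give $\Omega_\nu$ the topology of locally uniform convergence. It is invariant under every $\theta_t$.

Let $q_\xi(t)=(e^{\xi t}-1)/(e^\xi-1)$, and let $\nu_\xi$ be the law of
$$
\frac{e^{\xi V}-1}{e^{\xi W}-1}. \tag{2.4}
$$
Then $q_\xi\in\Omega_{\nu_\xi}$. The variable (2.4) is nonconstant and strictly decreasing in $\xi$, so $\nu_\xi$ determines $\xi$.

We shall consider sequences of profiles that satisfy
$$
\frac1{|J|}\int_J E\psi(\rho_t(q_n))\,dt\to\int\psi\,d\nu \tag{2.5}
$$
for all $\psi\in C[0,1]$ and all bounded intervals $J$ of positive length.

### 2.3. Three useful lemmas

Let $F_n$ be arbitrary distribution functions, with quantile functions $b_n$. Let $R_{n,N}$ be the ratio (1.1) for a sample of size $N$ from $F_n$. Put $q_n(t)=b_n(\max(ne^t,2))$.

**Lemma 2.1.** *If $R_{n,\lfloor\lambda n\rfloor}\Rightarrow\nu$ for every $\lambda\in[1,2]$, then (2.5) holds. Conversely, (2.5) implies this convergence for every $\lambda>0$.*

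*Proof.* Let $g_n(t)=E\psi(\rho_t(q_n))$ and $N=\lfloor\lambda n\rfloor$. Let $Y$ be the $k$th smallest of $N$ uniform variables, and put $S=-\log(nY)$. By the quantile transformation and the lack of memory of the exponential law, we may take $R_{n,N}=\rho_S(q_n)$ on $\{Y\le1/2\}$, with $S$ independent of $(V,W)$.

The density of $nY$ converges pointwise, and hence in $L^1$, to a gamma density. Therefore
$$
E\psi(R_{n,N})=\frac{\lambda^k}{(k-1)!}\int_0^\infty g_n(-\log x)\,x^{k-1}e^{-\lambda x}\,dx+o(1).
$$
Condition (2.5) says that the bounded sequence $g_n$ converges weak* in $L^\infty(\mathbb R)$ to $\int\psi\,d\nu$. This gives the second assertion.

For the first, let $g$ be any weak* subsequential limit. The Laplace transform of $(g(-\log x)-\int\psi\,d\nu)x^{k-1}$ vanishes on $[1,2]$. By analyticity and uniqueness of Laplace transforms, $g=\int\psi\,d\nu$ almost everywhere. ∎

**Lemma 2.2.** *Let $q_n$ be any profiles satisfying (2.5) with $\nu\notin\{\delta_0,\delta_1\}$. Then $\theta_0q_n$ is defined for large $n$, and each of its subsequences has a further subsequence converging locally uniformly to an element of $\Omega_\nu$. In particular, $\Omega_\nu$ is compact.*

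*Proof.* Let $\mu\in(0,1)$ be the mean of $\nu$. Fix $s_1<s_2<s_3$. Increasing affine changes of the values of $q_n$ do not affect $\rho_t(q_n)$.

*Step 1: $q_n(s_3)-q_n(s_2)\le C(q_n(s_2)-q_n(s_1))$ for large $n$.* Otherwise, along a subsequence, we may arrange that $q_n(s_2)=0$, $q_n(s_3)=1$ and $q_n(s_1)\to0$. By Helly's theorem we may also assume that $q_n\to q$ pointwise, with values in $[-\infty,\infty]$. Put $t_0=\sup\{s:q(s)=0\}$ and take $t\in(s_1,t_0)$.

On $\{t+V<t_0<t+W\}$ we have $\rho_t(q_n)\to0$. On $\{t+V>t_0\}$ we have
$$\rho_t(q_n)-q_n(t+V)/q_n(t+W)\to0.$$
By (2.3), the expectation of the last quotient on this event is a linear combination of $e^{jt},\dots,e^{(k-1)t}$ with bounded coefficients. Along a further subsequence it tends to such a combination $P_0(t)$.

The remaining event has probability at most $C(t_0-t)^{p+1}$. Hence (2.5) gives
$$
|\mu-P_0(t)|\le C(t_0-t)^{p+1},\qquad s_1<t<t_0 .
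$$
So a combination of the $p+1$ exponentials $1,e^{jt},\dots,e^{(k-1)t}$ vanishes at $t_0$ together with its first $p$ derivatives. By the Vandermonde determinant all its coefficients are zero. This contradicts $\mu>0$.

It also follows that $q_n(s_2)>q_n(s_1)$ for large $n$. If not, the bound just proved, applied for every $s_3$, would give $\rho_t(q_n)\to0$ for all $t>s_1$ along a subsequence.

*Step 2: $q_n(s_2)-q_n(s_1)\le C(q_n(s_3)-q_n(s_2))$ for large $n$.* Otherwise we may arrange that $q_n(s_1)=-1$, $q_n(s_2)=0$, $q_n(s_3)\to0$ and $q_n\to q$ pointwise. By Step 1, $q=0$ on $[s_2,\infty)$.

Put $t_0=\inf\{s:q(s)=0\}$. For $t<t_0$ we have $\rho_t(q_n)\to1$ on $\{V>t_0-t\}$. Thus $\mu\ge P(V>t_0-t)$. Letting $t\uparrow t_0$ contradicts $\mu<1$.

*Step 3.* The increments of $q_n$ over any two fixed intervals are now comparable. Every Helly limit $q$ of $\theta_0q_n$ is therefore finite and strictly increasing. By (2.5) and bounded convergence, $\rho_t(q)$ has law $\nu$ for almost every $t$.

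Approaching any $t_0$ from either side through such points gives
$$
E\,\frac{q(t_0+V)-u}{q(t_0+W)-u}=\mu\qquad\text{for }u=q(t_0-)\text{ and }u=q(t_0+).
$$
The left side is strictly decreasing in $u$, so $q$ is continuous. The law of $\rho_t(q)$ is then continuous in $t$, and $q\in\Omega_\nu$. Monotonicity makes the convergence locally uniform. ∎

Compactness and invariance have a consequence that we use repeatedly. Uniformly in $q\in\Omega_\nu$ and $t\in\mathbb R$,
$$
q(t+s_2)-q(t+s_1)\asymp\Delta(t),\qquad \Delta(t+s)\asymp\Delta(t), \tag{2.6}
$$
for fixed $s_1<s_2$ and for $s$ in a fixed bounded set.

For $z,l>0$ define
$$I_{z,l}(q)=\int_0^\infty q(w)^ze^{-lw}\,dw.$$
The next lemma is a version of an argument of Datko [4].

**Lemma 2.3.** *If $I_{z,l}$ is bounded on $\Omega_\nu$, then there is $\delta>0$ such that $q(w)^ze^{-lw}\le Ce^{-\delta w}$ for all $w\ge0$ and $q\in\Omega_\nu$.*

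*Proof.* Put $S(t)=\int_t^\infty\Delta(s)^ze^{-ls}ds$. Since $\Delta(t+s)\le\Delta(t)\,\theta_tq(s+1)$ for $s\ge0$, the hypothesis gives
$$S(t)\le C\Delta(t)^ze^{-lt}=-CS'(t).$$
Hence $S(t)\le Ce^{-\delta t}$ for $t\ge0$, where we may take $0<\delta<l$. By (2.6), $\Delta(t)^ze^{-lt}\le CS(t)$. Summing the resulting bounds on $\Delta$ proves the lemma. ∎

## 3. Limit results for ratios of spacings

**Theorem 3.1.** *Let $F$ be any distribution function, and fix $1\le i<j<k$.*

1. *$R_n$ converges weakly to a law $\nu\notin\{\delta_0,\delta_1\}$ if and only if $F\in D(\xi)$ for some $\xi\in\mathbb R$. In that case $\nu=\nu_\xi$.*
2. *$R_n\to0$ in probability if and only if either $F$ has an atom at $x_F$, or $x_F=\infty$ and $\bar F\in RV_0$.*
3. *$R_n\to1$ in probability if and only if $x_F<\infty$, $F$ has no atom at $x_F$, and $x\mapsto\bar F(x_F-1/x)$ is in $RV_0$.*

Part 1 is a special case of a result in which the distribution may change with $n$.

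**Theorem 3.2.** *Let $F_n$ be arbitrary distribution functions, where $n$ runs through an infinite set of positive integers. Let $\nu\notin\{\delta_0,\delta_1\}$. Then $R_{n,\lfloor\lambda n\rfloor}\Rightarrow\nu$ for every $\lambda\in[1,2]$ if and only if there are $\xi\in\mathbb R$ and $a_n>0$ such that $\nu=\nu_\xi$ and*
$$
\frac{b_n(nx)-b_n(n)}{a_n}\to\frac{x^\xi-1}{\xi},\qquad x>0. \tag{3.1}
$$

Both theorems rest on the following classification, proved in Section 4.

**Proposition 3.3.** *If $\Omega_\nu$ is not empty, then $\nu=\nu_\xi$ and $\Omega_\nu=\{q_\xi\}$ for some $\xi\in\mathbb R$.*

**Remark 3.4.** A nonconstant weak limit for one ratio thus implies joint weak convergence of any fixed number of upper order statistics, with deterministic normalization. Fixed-$k$ procedures such as those of Müller and Wang [17] are calibrated by the limit law of the self-normalized vector of the $k$ largest observations. Theorem 3.1 shows that their domain of attraction assumption is necessary for that convergence.

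**Remark 3.5.** A geometric sequence of sample sizes is not enough. Take
$$b(e^t)=t+\eta\sin(2\pi t/\log2)$$
with $\eta>0$ small. Since $b(2u)=b(u)+\log2$, the ratio $R_n$ has a nonconstant limit along $n=2^l$, although (2.1) fails. For the same distribution, the Pickands estimator with intermediate ranks tends to $0$ in probability. So convergence of that estimator does not characterize the domains of attraction when the ranks grow, whereas it does when they are fixed.

*Proof of Theorem 3.2.* Suppose the ratios converge. Lemmas 2.1 and 2.2 and Proposition 3.3 give $\nu=\nu_\xi$ and $\theta_0q_n\to q_\xi$, which is (3.1). Conversely, (3.1) gives $\rho_t(q_n)\to\rho_t(q_\xi)$ for every $t$, and Lemma 2.1 applies. ∎

*Proof of Theorem 3.1.* Part 1 follows from Theorem 3.2 and (2.1). An atom at $x_F$ makes $P(R_n=0)\to1$. Assume from now on that there is none, so that $q(t)=b(e^t)$ is not eventually constant.

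For $t<v<w$, the ratio
$$
\frac{q(s+v)-q(s+t)}{q(s+w)-q(s+t)} \tag{3.2}
$$
is monotone in each of $t,v,w$. By Lemma 2.1, $R_n$ tends to $0$ (or $1$) exactly when (3.2), with $s=\log n$, does so locally in measure. By monotonicity, and since $\log(n+1)-\log n\to0$, this is equivalent to convergence for all $t<v<w$ as $s\to\infty$ through the reals.

Suppose the limit is $0$. For all $\varepsilon,\delta>0$ and large $s$,
$$q(s)-q(s-1)\le\varepsilon\,(q(s+\delta)-q(s)).$$
Taking $\delta=1$ and $\varepsilon=1/2$ shows that $q$ is unbounded and that $q(s)\le C+2(q(s)-q(s-1))$. Hence $q(s+\delta)/q(s)\to\infty$ for every $\delta>0$, which means $\bar F\in RV_0$. Conversely, this property makes (3.2) tend to $0$.

Suppose the limit is $1$. Then for large $s$,
$$q(s+1)-q(s)\le\varepsilon\,(q(s)-q(s-\delta)).$$
The same choice of $\delta$ and $\varepsilon$ gives $x_F<\infty$ and $x_F-q(s)\le2(q(s+1)-q(s))$. Hence $(x_F-q(s))/(x_F-q(s-\delta))\to0$ for every $\delta>0$. This says that $1/(x_F-X_1)$ has a slowly varying tail. Conversely, it makes (3.2) tend to $1$. ∎

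## 4. Classification of the limit profiles

We now prove Proposition 3.3. Write $\Omega=\Omega_\nu\ne\varnothing$, and let $\mu$ be the mean of $\nu$. Then $\nu$ is concentrated on $(0,1)$, so $\Omega$ is compact.

The ratio $\rho_t(q)$ can be small because the two lower points are close or because the top point is large. When the first effect dominates, the behavior of $\nu$ at $0$ gives an equation with a maximum principle. When the second dominates, we prove that $q$ is analytic and continue the density of $\nu$ beyond $1$. This exchanges the roles of the two upper points and produces a simpler equation.

### 4.1. A first regularity estimate

For $q\in\Omega$ and $v<w$, let $r_u(v,w)=(q(v)-u)/(q(w)-u)$ if $q(v)>u$, and $r_u(v,w)=0$ otherwise. Define
$$
d(t)=(k-1)\mu-(p-1)E\,\frac{\rho_t(q)}{1-e^{-V}},
$$
where the last term is absent if $p=1$. This function is jointly continuous in $(t,q)$. Its value at $(t,q)$ equals its value at $(0,\theta_tq)$.

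**Lemma 4.1.** *Let $q\in\Omega$.*

1. *The profile $q$ is locally Lipschitz, and $d\ge0$.*
2. *If $d(t_0)=0$, then $q'(t)\le C\Delta(t_0)(t_0-t)$ for almost every $t\in(t_0-1,t_0)$.*
3. *If $d\ge\eta>0$ on $[t,t+1]$, then $q(t+h)-q(t)\ge c_\eta\Delta(t)\min(h,1)$ for all $h>0$.*

*The constants do not depend on $q$, $t$ or $t_0$.*

*Proof.* For $0<\delta\le1$ put
$$
\Phi(s)=e^{(k-1)s}\iint_{v>\delta}r_{q(\delta)}(v,w)(e^{-s}-e^{-v})^{p-1}\Lambda(dv,dw).
$$
By (2.3), $\Phi(\delta)=\mu$, $\Phi'(\delta)=d(\delta)$ and $\Phi(0)=Er_{q(\delta)}(V,W)$. Also $|\Phi''|\le C$ on $[0,1]$. Since $\mu=Er_0(V,W)$,
$$
E\,(r_0-r_{q(\delta)})(V,W)=\delta\,d(\delta)+O(\delta^2). \tag{4.1}
$$

If $x=q(w)>y=q(v)>u>0$, then $r_0-r_u=u(x-y)/(x(x-u))$. Using the event $\{1<V<2,\ 3<W<4\}$ for the lower bound, we get
$$
c\,q(\delta)\le E\,(r_0-r_{q(\delta)})(V,W)\le E\min\{1,q(\delta)/q(W)\}. \tag{4.2}
$$
Applying (4.1) and (4.2) to $\theta_tq$ proves part 1. It also gives $q'(t)\le C\Delta(t)d(t)$ wherever $q'(t)$ exists.

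For $p\ge2$, (2.3) shows that $d(t)=(k-1)\mu-e^{(k-2)t}Z(t)$, where
$$
Z(t)=(p-1)\iint_{v>t}r_{q(t)}(v,w)(e^{-t}-e^{-v})^{p-2}\Lambda(dv,dw).
$$
The function $Z$ is nonnegative and nonincreasing. As $d(t_0)\ge0$, it follows that $d(t)\le d(t_0)+k^2(t_0-t)$ for $t<t_0$. This proves part 2, which is vacuous for $p=1$.

For part 3 we may take $t=0$. Let $0<h\le\delta_0\le1$, and let $\delta$ minimize $q(w)/w$ over $[h,\delta_0]$. Split the last expectation in (4.2) at $W=\delta$ and $W=\delta_0$. On the middle range, $q(\delta)/q(W)\le\delta/W$. Since the density of $W$ is at most $Cw$, (4.1) gives
$$
\eta\delta\le C\delta\delta_0+q(\delta)/q(\delta_0).
$$
Choose $\delta_0$ with $C\delta_0\le\eta/2$. Then $q(h)/h\ge q(\delta)/\delta\ge\eta q(\delta_0)/2$. Finally, $q(\delta_0)$ is bounded below on $\Omega$, which also covers $h>\delta_0$. ∎

### 4.2. Case I: $I_{p,i}(q)<\infty$ for some $q\in\Omega$

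The following lemma settles this case when applied to $\kappa$ with $a=p$ and $l=i$. It will be used again in Case II.

**Lemma 4.2.** *Let $a\ge1$ and $\omega(w)=c(1-e^{-w})^{b}e^{-lw}$, where $b\ge0$ and $l>0$. Let $(\tilde V,\tilde W)$ have a density $\tilde\kappa$ on $\{0<v<w\}$ with*
$$\tilde\kappa(v,w)\le(1-e^{-v})^{a-1}e^{-v}\omega(w),$$
*the ratio of the two sides tending to $1$ as $v\downarrow0$ for each $w$. Suppose that the law of $q(\tilde V)/q(\tilde W)$ is the same for all $q\in\Omega$, and that $I_{a,l}(q)<\infty$ for some $q\in\Omega$. Then $\Omega=\{q_\xi\}$ for some $\xi$.*

*Proof.* Suppose that $q\in\Omega$ is differentiable at $0$. We claim that, as $\varepsilon\downarrow0$,
$$
\begin{aligned}
\varepsilon^{-a}P\big(q(\tilde V)\le\varepsilon q(\tilde W)\big)
&=\int_0^\infty\varepsilon^{-a}\int_0^{q^{-1}(\varepsilon q(w))}\tilde\kappa(v,w)\,dv\,dw\\
&\to\frac1{a\,q'(0)^a}\int_0^\infty q(w)^a\omega(w)\,dw\ \in(0,\infty].
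\end{aligned}
$$
If the right side is infinite, this is Fatou's lemma. If it is finite, then $q'(0)>0$, so $q(v)\ge c(1-e^{-v})$ for $v>0$. The integrand in $w$ is then at most $Cq(w)^a\omega(w)$, and dominated convergence applies.

The limit does not depend on $q$. It is finite, because the profile with $I_{a,l}<\infty$ is locally Lipschitz and so has a positive derivative somewhere. Applying the claim to all shifts, we find $\lambda\in(0,\infty)$ such that, for every $q\in\Omega$ and almost every $t$,
$$
q'(t)^a=\lambda\int_0^\infty(q(t+w)-q(t))^a\omega(w)\,dw. \tag{4.3}
$$

Since $\int_0^1q'=1$, some $t\in(0,1)$ satisfies both (4.3) and $q'(t)\le1$. For $w\ge2$ we have $q(t+w)-q(t)\ge q(w)-1\ge cq(w)$. Hence $I_{a,l}$ is bounded on $\Omega$, and Lemma 2.3 gives $q(w)^a\omega(w)\le Ce^{-\delta w}$.

The right side of (4.3) is therefore positive and jointly continuous in $(t,q)$. So $q\in C^1$, the derivative is jointly continuous, and $q'\asymp\Delta$. The same exponential bound allows us to differentiate (4.3). It follows that $q\in C^2$ and that $\gamma(q)=q''(0)/q'(0)$ is continuous on $\Omega$.

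Since $q''(s)=\gamma(\theta_sq)q'(s)$, the differentiated equation at $t=0$ reads
$$
\int_0^\infty q(w)^{a-1}\int_0^w\big[\gamma(\theta_sq)-\gamma(q)\big]q'(s)\,ds\;\omega(w)\,dw=0 .
$$
Take $q$ at which $\gamma$ attains its maximum $\gamma_+$. The bracket is nonpositive, so it vanishes for all $s\ge0$. Thus $q=q_{\gamma_+}$ on $[0,\infty)$, and $\nu=\nu_{\gamma_+}$. In the same way $\nu=\nu_{\gamma_-}$, where $\gamma_-$ is the minimum. Hence $\gamma$ is a constant $\xi$ on $\Omega$, and $\Omega=\{q_\xi\}$. ∎

### 4.3. Analyticity and reflection

In the rest of Section 4 we assume that $I_{p,i}(q)=\infty$ for every $q\in\Omega$.

Each $q$ then has some $h\ge1$ with $\Delta(h)>2$, since otherwise it would grow at most linearly. By compactness, $h$ can be chosen from a fixed finite set. Iterating along shifts and using (2.6), we obtain $\Delta(t+h)\ge ce^{ch}\Delta(t)$ for all $t$ and all $h\ge0$. Thus $q(-\infty)$ is finite, and
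$$Q=q-q(-\infty)$$
maps $\mathbb R$ onto $(0,\infty)$, with $Q\asymp\Delta$ uniformly on $\Omega$.

Define
$$
\begin{aligned}
\Pi(\varepsilon)&=P\big(Q(t+W)-Q(t+V)<\varepsilon(Q(t+V)-Q(t))\big),\\
\pi_\varepsilon(v)&=P\big(Q(v+U)-Q(v)<\varepsilon Q(v)\big).
\end{aligned}
$$
Note that $\Pi(\varepsilon)=\nu((1/(1+\varepsilon),1])$ depends on neither $t$ nor $q$.

**Lemma 4.3.** *Every $q\in\Omega$ is continuously differentiable, and $q'\asymp Q$ uniformly on $\Omega$.*

*Proof. Step 1: for each $q$, the function $d$ is positive on a right half-line.* Suppose that $d(t_1)=d(t_2)=0$ with $t_2\ge t_1+2$. Fix $t<t_1-2$ and put $r=r_{q(t)}(t_1,t_2)$. For $0<s<1$ consider
$$
h\mapsto r_{q(t)}(t_1-h,\ t_2-s+h),\qquad0\le h\le s .
$$
This function starts above $r$ and ends below $r$. By Lemma 4.1(2) its Lipschitz constant is at most $Cs$. It is therefore within $\varepsilon$ of $r$ on a set of length at least $\min\{s,\varepsilon/(Cs)\}$.

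The density of $(t+V,t+W)$ is bounded below on the region involved. Hence
$$
\varepsilon^{-1}\nu((r-\varepsilon,r+\varepsilon))\ge c\int_0^1\min\{s/\varepsilon,\ 1/(Cs)\}\,ds\to\infty .
$$
As $t$ varies, $r$ fills an interval. This is impossible, because a finite measure has a finite derivative at Lebesgue almost every point.

*Step 2: $\Pi(\varepsilon)\le C\varepsilon^m$.* Fix $q$. There is $C_0>1$ such that $Q(v)\le C_0(Q(v)-Q(t))$ for $v\in[t+1,t+2]$. Therefore
$$\int_{t+1}^{t+2}\pi_\varepsilon(v)\,dv\le C\,\Pi(C_0\varepsilon)\qquad\text{for every }t.$$
Also $\Pi(\varepsilon)\le E\pi_\varepsilon(t+V)$, and the density of $V$ is at most $Ce^{-v}$. So, for all $t$ and $L>0$,
$$
\Pi(\varepsilon)\le\sup_{t\le v\le t+L}\pi_\varepsilon(v)+Ce^{-L}\,\Pi(C_0\varepsilon).
$$

Choose $L$ with $Ce^{-L}C_0^m\le1/2$, and choose $t$ in the half-line of Step 1. By Lemma 4.1(3), the supremum is at most $C'\varepsilon^m$. Thus
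$$\varepsilon^{-m}\Pi(\varepsilon)\le C'+\tfrac12(C_0\varepsilon)^{-m}\Pi(C_0\varepsilon).$$
Iterating until the argument of $\Pi$ exceeds $1$ proves the bound.

*Step 3: $d$ has no zeros.* Suppose that $d(t_0)=0$ for some $q$. Take $t=t_0-2$ and condition on $t+V=v\in(t_0-1,t_0)$. By Lemma 4.1(2), $q(v+U)-q(v)\le C(t_0-v)U$ when $U<t_0-v$. Fatou's lemma gives
$$
\liminf_{\varepsilon\downarrow0}\varepsilon^{-m}\Pi(\varepsilon)\ge c\int_{t_0-1}^{t_0}(t_0-v)^{-m}dv=\infty,
$$
contrary to Step 2. By compactness, $d$ is now bounded below by a positive constant, uniformly in $t$ and $q$.

*Step 4.* Lemma 4.1(3) gives $1/q(W)\le C/\min(W,1)$, which is integrable. Divide (4.1) by $q(\delta)$ and let $\delta\downarrow0$. By dominated convergence, the right derivative of $q$ at $0$ exists and equals
$$d(0)\Big/E\,\frac{q(W)-q(V)}{q(W)^2}.$$
This is a positive continuous function on $\Omega$. Applying it to the shifts of $q$ completes the proof. ∎

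For $q\in\Omega$ and $x>0$, put $T(x)=\exp(-Q^{-1}(x))$ and $f=-T'$. Lemma 4.3 says that
$$
f(x)\asymp T(x)/x. \tag{4.4}
$$
In particular, $T(2x)\asymp T(x)$, and $T(x)\le Cx^{-c}$ for $x\ge1$.

**Lemma 4.4.** *There is $\beta\in(0,\pi/2)$ such that, for every $q\in\Omega$, the function $T$ extends holomorphically to $\Sigma=\{x\ne0:|\arg x|<\beta\}$. On this sector, $|T(x)|\le CT(|x|)$ and $|f(x)|\le CT(|x|)/|x|$.*

*Proof.* For integers $0\le a\le m$ and $0\le l\le p-1$, put
$$
M_{a,l}(t)=\int_t^\infty(q(v)-q(t))^a(e^{-t}-e^{-v})^l\,q'(v)^{-m}e^{-jv}\,dv .
$$
By Lemma 4.3 these integrals converge, and $M_{a,l}(0)\asymp1$ uniformly on $\Omega$.

We have $P(U<h)\sim ch^m$ as $h\downarrow0$, and $\pi_\varepsilon(v)\le C\varepsilon^m$ for all $v$. Conditioning on $V$ and using dominated convergence gives
$$\varepsilon^{-m}\Pi(\varepsilon)\to c\,e^{(k-1)t}M_{m,p-1}(t).$$
Consequently $M_{m,p-1}(t)=\lambda e^{-(k-1)t}$, with $\lambda$ independent of $t$ and $q$.

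Differentiation yields
$$
M_{0,0}'=-e^{-jt}(q')^{-m},\qquad M_{a,l}'=-aq'M_{a-1,l}-le^{-t}M_{a,l-1}\quad(a+l>0),
$$
where terms with coefficient zero are omitted. The equation for $M_{m,p-1}$ then gives
$$
q'=\frac{\lambda(k-1)e^{-(k-1)t}-(p-1)e^{-t}M_{m,p-2}}{m\,M_{m-1,p-1}} .
$$

Substituting this expression, we obtain a closed system of ordinary differential equations for $q$ and the $M_{a,l}$. Its right side is rational in $e^{-t}$ and the unknowns. Since $q'(0)\asymp1$ and $M_{a,l}(0)\asymp1$, the right side is holomorphic and bounded on a polydisc of fixed radius about the initial values.

By Cauchy's existence and uniqueness theorem, $q$ extends holomorphically to a disc about $0$, with radius and bound independent of $q$. As $q'(0)\ge c$, the same holds for $q^{-1}$.

Apply this to every $\theta_tq$ and use $\Delta\asymp Q$. For a small fixed $\beta$ and every $x_0>0$, the function $T$ extends to $\{|x-x_0|<2\beta x_0\}$, with $|T(x)|\le CT(x_0)$ there. The extensions agree on overlaps, which are convex and meet the real axis. Cauchy's estimate gives the bound on $f$. ∎

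Let $(V^*,W^*)$ have the density obtained by exchanging $v$ and $w$ in (2.2) and taking absolute values:
$$
\kappa^*(v,w)=c^*(1-e^{-w})^{p-1}(e^{-v}-e^{-w})^{m-1}e^{-iv-w},\qquad0<v<w .
$$

**Lemma 4.5.** *The law of $\rho^*=q(V^*)/q(W^*)$ is the same for all $q\in\Omega$.*

*Proof.* For $u=Q(0)$, put
$$
h(y,x)=T(u)^{1-k}(T(u)-T(y))^{p-1}(T(y)-T(x))^{m-1}T(x)^{i-1}f(y)f(x).
$$
The pair $(Q(V),Q(W))$ has density $c_0h(y,x)$ on $u<y<x$. The pair $(Q(W^*),Q(V^*))$ has density $c^*(-1)^{m-1}h(y,x)$ on $u<x<y$. Define
$$
g(r)=\int_0^\infty h(u+rs,\ u+s)\,s\,ds .
$$
A change of variables shows that $c_0g$ is the density of $\nu$ on $(0,1)$. Likewise, $c^*(-1)^{m-1}g$ is the density of $1/\rho^*$ on $(1,\infty)$.

For $r$ in a compact subset of $\Sigma$, we have $u+rs\in\Sigma$ and $|u+rs|\asymp u+s$. By Lemma 4.4, the integrand is bounded by $CT(u+s)^2/(u+s)$, which is integrable. Hence $g$ is holomorphic on $\Sigma$. It does not depend on $q$ on $(0,1)$, so by the identity theorem it does not depend on $q$ on $(1,\infty)$. ∎

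### 4.4. Case II: $I_{p,i}\equiv\infty$ and $I_{1,1}(q)<\infty$ for some $q\in\Omega$

By Lemma 4.5, Lemma 4.2 applies to $\kappa^*$ with $a=l=1$ and $\omega(w)=c^*(1-e^{-w})^{p+m-2}e^{-w}$. Thus $\Omega=\{q_\xi\}$ for some $\xi$.

### 4.5. Case III: $I_{p,i}\equiv\infty$ and $I_{1,1}\equiv\infty$

Fix $q\in\Omega$. Let $I(z)=\int_1^\infty y^zf(y)\,dy$, which is finite exactly when $I_{z,1}(q)$ is. By (4.4) and the hypothesis of this case,
$$\alpha=\sup\{z:I(z)<\infty\}\in(0,1].$$

*Step 1: an equation for $T$.* Apply Lemma 4.5 to the shifts of $q$. For $0<z<1$ and every $u>0$, we get
$$
(1-z)E(\rho^*)^{-z}=c^*T(u)^{1-k}\int_u^\infty(y-u)^zJ_z(u,y)f(y)\,dy, \tag{4.5}
$$
where
$$
J_z(u,y)=(1-z)(T(u)-T(y))^{p-1}\int_u^y\frac{(T(x)-T(y))^{m-1}T(x)^{i-1}f(x)}{(x-u)^z}\,dx .
$$
For fixed $u$, this function is bounded in $z$ and $y$. As $z\uparrow\alpha$ and $y\to\infty$, it tends to $T(u)^{p-1}A(u)$, where
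$$
A(u)=\begin{cases}(1-\alpha)\displaystyle\int_u^\infty(x-u)^{-\alpha}T(x)^{j-2}f(x)\,dx,&\alpha<1,\\[2mm] T(u)^{j-2}f(u),&\alpha=1.\end{cases}
$$

We claim that $I(\alpha)=\infty$. For $\alpha=1$ this is our hypothesis. If $\alpha<1$ and $I(\alpha)<\infty$, then (4.5) gives $E(\rho^*)^{-\alpha}<\infty$. For every $\tilde q\in\Omega$, restricting to $V^*\le1$ shows that
$$E(\rho^*)^{-\alpha}\ge c\int_2^\infty\tilde q(w)^\alpha e^{-w}dw.$$
So $I_{\alpha,1}$ is bounded on $\Omega$. Lemma 2.3 then gives $I(z)<\infty$ for some $z>\alpha$, a contradiction.

Divide (4.5) by $I(z)$ and let $z\uparrow\alpha$. The probability measures $y^zf(y)\,dy/I(z)$ on $(1,\infty)$ escape to infinity, so the right side tends to $c^*T(u)^{-j}A(u)$. The left side does not involve $u$. Hence, for some $\lambda>0$,
$$
A(u)=\lambda T(u)^j,\qquad u>0. \tag{4.6}
$$
If $\alpha=1$, this says that $1/T$ is affine, so $q=q_1$. Assume from now on that $\alpha<1$.

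*Step 2: a change of variables.* Split the integral defining $A(u)$ at $2u$. By (4.4), $A(u)\asymp u^{-\alpha}T(u)^{j-1}$. With (4.6) this gives $T(u)\asymp u^{-\alpha}$ on $(0,\infty)$. Therefore
$$\varphi(s)=\big(e^{\alpha s}T(e^s)\big)^{j-1},\qquad s\in\mathbb R,$$
lies between two positive constants. By (4.4) its derivative is bounded.

Integration by parts turns (4.6) into
$$
\int_u^\infty\frac{T(u)^{j-1}-T(x)^{j-1}}{(x-u)^{1+\alpha}}\,dx=c_1T(u)^j
$$
with $c_1>0$. Substituting $u=e^s$ and $x=e^{s+h}$, we obtain
$$
\int_0^\infty(\varphi(s)-\varphi(s+h))K(h)\,dh=\chi(\varphi(s)), \tag{4.7}
$$
where
$$
K(h)=\frac{e^{-j\alpha h}}{(1-e^{-h})^{1+\alpha}},\qquad\chi(x)=c_1x^{j/(j-1)}-c_2x,
$$
and
$$c_2=\int_0^\infty\frac{(1-e^{-(j-1)\alpha h})e^h}{(e^h-1)^{1+\alpha}}\,dh\in(0,\infty).$$
We have $K'<0$ and $\int_0^\infty\min(h,1)K(h)\,dh<\infty$. The function $\chi$ has exactly one positive zero, which we call $\varphi_*$.

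*Step 3: $\varphi$ is constant.* We use a Lyapunov functional of the kind introduced by Levin [13] for Volterra equations:
$$
\mathcal E(s)=\frac12\int_0^\infty(\varphi(s+h)-\varphi(s))^2K(h)\,dh-\int_{\varphi_*}^{\varphi(s)}\chi(x)\,dx .
$$
Since $|\varphi(s+h)-\varphi(s)|\le C\min(h,1)$, the functional is bounded and may be differentiated under the integral. By (4.7), the terms containing $\varphi'(s)$ cancel. Integrating by parts, with vanishing boundary terms because $\alpha<1$, we find
$$
\begin{aligned}
\mathcal E'(s)&=\int_0^\infty(\varphi(s+h)-\varphi(s))\varphi'(s+h)K(h)\,dh\\
&=\frac12\int_0^\infty(\varphi(s+h)-\varphi(s))^2|K'(h)|\,dh\ \ge0 .
\end{aligned}\tag{4.8}
$$

As $\mathcal E$ is bounded, there is a sequence $s_n\to+\infty$ with $\mathcal E'(s_n)\to0$. Along a subsequence, $\varphi(s_n+\cdot)$ converges locally uniformly. By (4.8) and Fatou's lemma, the limit is a positive constant on $[0,\infty)$. By (4.7) and dominated convergence, that constant is $\varphi_*$. Hence $\mathcal E(s_n)\to0$.

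The same argument applies along a sequence $s_n\to-\infty$. The nondecreasing function $\mathcal E$ therefore vanishes identically, and (4.8) shows that $\varphi$ is constant. Thus $T(u)=cu^{-\alpha}$, which means $q=q_{1/\alpha}$.

Every element of $\Omega$ is therefore some $q_\xi$, and $\nu$ determines $\xi$. The three cases are exhaustive, so Proposition 3.3 is proved. ∎

## 5. Consequences for the plots

### 5.1. ME plots

**Corollary 5.1.** *Let $F$ be continuous, and let $\sigma_n$ be the slope (1.2) of the last segment of the ME plot. Then $F$ is in a maximal domain of attraction if and only if $\sigma_n$ converges weakly to a nonconstant real random variable $\sigma$. In that case the extreme value index has the sign of $P(\sigma>0)-\tfrac12$.*

*In particular, $F$ is heavy-tailed if and only if $\sigma_n\Rightarrow\sigma$ for a real random variable with $P(\sigma>0)>\tfrac12$.*

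*Proof.* The first assertion follows from (1.2) and Theorem 3.1. The theorem also shows that the only finite constant limit is $-1$.

When $F\in D(\xi)$, we have $P(\sigma>0)=\nu_\xi([0,1/3))$. This is strictly increasing in $\xi$, by (2.4) and the positivity of $\kappa$. For $\xi=0$, the limit is $\sigma=U/(2V)-1$, where $U$ and $2V$ are independent standard exponential variables. The probability is then $1/2$. ∎

No moment condition is needed, so the corollary also covers distributions whose ME function is infinite.

### 5.2. Plots with axes chosen from the data

As in [2], we regard plots as random closed subsets of $\mathbb R^2$ with the Fell topology. In this topology, every point of a limit set is a limit of points of the approximating sets.

**Corollary 5.2.** *Let $\mathcal I$ be a fixed set of $L\ge3$ ranks. Let $A_n>0$, $B_n$ and $Y_{n,l}$ be arbitrary random variables, which may depend on the sample. Suppose that*
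$$
\Big\{\Big(\frac{X_{(l)}-B_n}{A_n},\ Y_{n,l}\Big):l\in\mathcal I\Big\}
$$
*converges weakly to a random set that almost surely consists of $L$ points with distinct first coordinates. Then $F$ is in a maximal domain of attraction.*

*Proof.* The Fell topology is compact and metrizable, so Skorohod's representation theorem lets us assume almost sure convergence. Small disjoint neighborhoods of the $L$ limit points then eventually contain exactly one plotted point each. The ordered first coordinates therefore converge.

For any three ranks in $\mathcal I$, the ratio $R_n$ is unaffected by $A_n$ and $B_n$. It thus converges weakly to a law on $(0,1)$, and Theorem 3.1 applies. ∎

**Remark 5.3.** For the logarithmic QQ plot of positive data, the order statistics are those of $\log X$. With a free vertical scale, that plot detects only the domain of attraction of $\log X$. This is the Gumbel domain for every heavy-tailed law, but also for the lognormal law. The QQ plot therefore needs its vertical scale in order to identify heavy tails, whereas the shape of the ME plot suffices.

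### 5.3. Stability and the generalized Pareto approximation

Thresholds are often chosen by looking for a range in which a statistic appears stable. The next result supports this principle at the level of sampling distributions, uniformly over all $F$. Let $G_{\xi,\beta}(x)=1-(1+\xi x/\beta)_+^{-1/\xi}$, $x\ge0$, be the generalized Pareto distribution function.

**Corollary 5.4.** *Fix $i<j<k$ and $\varepsilon\in(0,1/2)$. There are $\delta>0$ and $n_0$ with the following property. Let $F$ be any distribution function and let $n\ge n_0$. Suppose that $\varepsilon\le ER_n\le1-\varepsilon$, and that the laws of $R_N$, $n\le N\le2n$, are all within Lévy distance $\delta$ of the law of $R_n$. Then, for some $\xi\in\mathbb R$ and $\beta>0$,*
$$
\sup_{x\ge0}\big|P\big(X_1-b(n)\le x\mid X_1>b(n)\big)-G_{\xi,\beta}(x)\big|\le\varepsilon .
$$

*Proof.* Otherwise there are counterexamples $F_n$, along a sequence $n\to\infty$, for which the Lévy distances tend to zero. Along a further subsequence, $R_{n,n}$ converges weakly to a law whose mean lies in $[\varepsilon,1-\varepsilon]$.

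Theorem 3.2 gives (3.1). Inverting it, we obtain
$$n\bar F_n(b_n(n)+a_nx)\to1-G_{\xi,1}(x),\qquad x\ge0.$$
The rescaled excess distributions thus converge to $G_{\xi,1}$. The convergence is uniform because the limit is continuous. This is a contradiction. ∎

## 6. Conclusion

The shape of any three upper order statistics has a nonconstant weak limit exactly on the maximal domains of attraction. The possible limits are the laws $\nu_\xi$, together with two constants that correspond to $\xi=\pm\infty$. For plots with a fixed number of points, choosing the axes from the data therefore does not enlarge the class of distributions with a nondegenerate limit.

These results concern sampling distributions, and a single observed triple does not give a consistent test. The constant $\delta$ in Corollary 5.4 comes from compactness, so an explicit bound remains to be found. It is also open to us whether convergence of the single sequence $ER_n$ to a point of $(0,1)$ forces a domain of attraction, and what replaces Theorem 3.1 for stationary sequences whose extremes cluster.
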